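\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Exact limits on the precision and accuracy of weak value measurements of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak values can be measured at any coupling strength, and experiments have reached different conclusions about which strength is best. The existing comparisons concern particular pointers and readouts. We derive the smallest variance and the smallest worst-case systematic error that any measurement of a given strength can achieve, for every observable of a finite-dimensional system and for mixed as well as pure pre- and postselection. Both limits have closed forms, and a qubit pointer attains them. The strongest measurement is never the most precise one for an anomalous weak value, yet it is always within a factor of two of the optimum. Feedback, entangled pointers, and data from failed runs can reduce the variance of the real or imaginary part by at most a factor $1-\eta$, where $\eta$ is the detection efficiency.
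\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Given an observable $A$, a preselection state $|i_S\rangle$, and a postselection state $|f_S\rangle$, the weak value of $A$ is the complex number
\begin{equation}\label{eq:aav}
w=\frac{\langle f_S|A|i_S\rangle}{\langle f_S|i_S\rangle}=R+iI .
\end{equation}
It first appeared as the shift of a weakly coupled pointer \cite{aav}, but weak coupling is not needed to determine it \cite{johansen,zhang,vallone}. Denkmayr \textit{et al.} \cite{denkmayr} and Ruelas Paredes \textit{et al.} \cite{ruelas} couple a Pauli observable $A$ to a pointer qubit through $\exp(-i\epsilon A\otimes\sigma_z)$, and recover $w$ from the postselected pointer for any $\epsilon$ with $\sin2\epsilon\neq0$. The strength is then a free parameter, and one would like to know its best value.

The neutron experiment of Ref.~\cite{denkmayr} favored strong coupling, as did Refs.~\cite{vallone,calderaro}. Ruelas Paredes \textit{et al.} swept $\epsilon$ over a full period on an IBM device and found that neither precision nor accuracy is monotonic. They suggested that $\epsilon$ could be optimized, and left the comparison with tomography open. On the theoretical side, Gross \textit{et al.} \cite{gross} examined the efficacy of weak measurements for tomography. Zhu \textit{et al.} \cite{zhu16,zhu24} found optimal, nonmaximal strengths for prescribed pointer observables and an error summed over the entries of a density matrix. Gervais and Giner \cite{gervais} recently optimized the coupling of a temporal pointer, and Du \cite{du} optimized a family of Gaussian-probe protocols for temporal correlations. Each of these optimizations takes place within a chosen scheme, so it does not exclude that another scheme does better.

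Scheme-independent bounds are known for neighboring tasks. In weak value amplification, the states are known and the coupling is estimated \cite{alves}. Other works estimate $w$ from copies of the states \cite{wagner,chiribella}, with optimal sample complexity up to constant factors when $|f_S\rangle$ is known and $|i_S\rangle$ is pure \cite{vence}. Massar and Popescu \cite{massar} formulated the general estimation problem for pre- and postselected ensembles. To our knowledge, the best precision with which a weak value can be measured between an unknown preselection and postselection has not been determined.

Here we determine it. Let the extreme eigenvalues of $A$ be $\pm1$, and let $p$ be the undisturbed postselection probability. We describe the strength of a measurement by the factor $\gamma$ by which it multiplies the coherence between the extreme eigenstates. For the coupling above, $\gamma=\cos2\epsilon$. Over all measurements with a given $\gamma$, the least variance per run of $R$, or of $I$, is
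\begin{equation}\label{eq:main}
V(\gamma)=V_*\left[1+\frac{|\gamma-\gamma_*|^2}{1-|\gamma|^2}\right],
\end{equation}
where
\begin{equation}\label{eq:star}
V_*=\frac{|1+\omega|^2}{4p},\quad
\gamma_*=\frac{\omega-1}{\omega+1},\quad
\omega=\sqrt{R^2+v}+iI .
\end{equation}
The number $v\ge0$, defined below, vanishes for pure states. We obtain an equally explicit limit for systematic errors.

Section~\ref{sec:meas} defines the problem and constructs the optimal measurement. Section~\ref{sec:results} proves the matching lower bounds and compares them with Ref.~\cite{ruelas} and with tomography. Section~\ref{sec:concl} discusses what they imply for the earlier experiments.

\section{\label{sec:meas}Weak value measurements}

Let $A$ act on a finite-dimensional system $S$ and have at least two distinct eigenvalues. Shifting and rescaling $A$ does the same to $w$, so we take the extreme eigenvalues to be $\pm1$, with eigenvectors $|\pm\rangle$. The system may belong to a larger one, whose remainder $Q$ is out of the experimenter's reach. The preselection is a state $\rho$ of $SQ$, and the postselection is an effect $E\geq0$ on $SQ$. We call $\eta=\|E\|$ the efficiency and assume $\eta<1$, so that ideal detection is a limiting case. The pair $(\rho,E)$, which we call the ensemble, is a general two-time state \cite{silva}, and it is unknown. We define \cite{wiseman}
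\begin{equation}\label{eq:defs}
p=\Tr E\rho>0,\quad w=\frac{\Tr EA\rho}{p},\quad u=\frac{\Tr EA\rho A}{p},
\end{equation}
and $v=u-|w|^2$. For pure states of $S$ we recover Eq.~(\ref{eq:aav}) and $v=0$. The quadratures $w_\theta=\Re(e^{-i\theta}w)$ include $R$ and $I$.

To each operator $K$ on $S$ we assign the amplitude $\cA(K)=\sqrt E\,K\sqrt\rho$, regarded as a vector with the Hilbert--Schmidt product. Then $\langle\cA(K)|\cA(K')\rangle=\Tr EK'\rho K^\dagger$, and the vectors $x=\cA(1)$ and $y=\cA(A-w)$ satisfy
\begin{equation}\label{eq:xy}
\|x\|^2=p,\qquad \langle x|y\rangle=0,\qquad \|y\|^2=pv .
\end{equation}

Between pre- and postselection, the experimenter applies an instrument with Kraus operators $K_m$ on $S$, where $\sum_mK_m^\dagger K_m=1$. This covers every pointer, coupling, readout, and random choice of settings. Sums become integrals for a continuous pointer. We take one Kraus operator per outcome, since refining an outcome cannot lose information. Outcome $m$ followed by successful postselection has probability $p_m=\|\cA(K_m)\|^2$.

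Write $\bm k(K)=(\langle+|K|+\rangle,\langle-|K|-\rangle)^T$ and $\bm k_m=\bm k(K_m)$. The coherence factor of the instrument is
\begin{equation}
\gamma=\sum_m\langle+|K_m|+\rangle\langle-|K_m^\dagger|-\rangle .
\end{equation}
A weak measurement has $|\gamma|$ close to 1, and a maximally strong one has $\gamma=0$. Normalization of the instrument gives
\begin{equation}\label{eq:gram}
\sum_m\bm k_m\bm k_m^\dagger\le\Gamma\equiv\begin{pmatrix}1&\gamma\\ \bar\gamma&1\end{pmatrix},
\end{equation}
because the two sides differ by a nonnegative diagonal matrix. We assume $|\gamma|<1$ unless otherwise stated. With
\begin{equation*}
\bm a=\bm k(A-w)=\begin{pmatrix}1-w\\-1-w\end{pmatrix},\qquad
\bm b=\bm k(1)=\begin{pmatrix}1\\1\end{pmatrix},
\end{equation*}
we define
\begin{equation}\label{eq:V12}
V_1=\frac{\bm a^\dagger\Gamma^{-1}\bm a}{p},\quad
V_2=\frac{v\,\bm b^\dagger\Gamma^{-1}\bm b}{p},\quad
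V=\frac{V_1+V_2}{4}.
\end{equation}

As usual in estimation theory \cite{holevo}, we assess precision by the variance of locally unbiased estimators. Their mean equals the target at the true ensemble and follows it to first order along every smooth family of ensembles. Ensembles that produce the same statistics are identified.

\subsection{\label{sec:pointer}Qubit pointer realization}

Suppose first that $A^2=1$, and put $\Pi_\pm=(1\pm A)/2$. Prepare a pointer qubit in $|+_b\rangle=(|0\rangle+|1\rangle)/\sqrt2$ and apply
\begin{equation}\label{eq:U}
U=\exp(i\chi A/2)\exp(-i\epsilon A\otimes\sigma_z).
\end{equation}
This is the coupling of Refs.~\cite{denkmayr,ruelas} together with a rotation of the system. For eigenvalue $\pm1$, the pointer ends in $|\phi_\pm\rangle=e^{\pm i\chi/2}e^{\mp i\epsilon\sigma_z}|+_b\rangle$. Reading it in a basis $\{|m\rangle\}$ gives
\begin{equation}\label{eq:kraus}
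K_m=\sum_{j=\pm}\Phi_{jm}\Pi_j,\qquad \Phi_{jm}=\langle m|\phi_j\rangle .
\end{equation}
Here $\Phi\Phi^\dagger=\Gamma$ and $\gamma=e^{i\chi}\cos2\epsilon$, so every $\gamma$ is obtained with $0<\epsilon\le\pi/4$.

For a general $A$, add a qubit in $|0\rangle$ and use, in place of $A$, the standard dilation $A\otimes\sigma_z+\sqrt{1-A^2}\otimes\sigma_x$, whose square is 1. Keep a run only if the added qubit is found in $|0\rangle$. The kept outcomes again obey Eq.~(\ref{eq:kraus}) with $\Pi_\pm=(1\pm A)/2$. The others have Kraus operators proportional to $\sqrt{1-A^2}$, which annihilate $|\pm\rangle$ and do not contribute to $\gamma$. What follows therefore holds for every $A$.

We next choose the readout, in the spirit of contextual values \cite{dressel} and coupling-deformed observables \cite{zhang}. Let
\begin{equation}\label{eq:H}
H_\theta=\tfrac12\big(e^{-i\theta}\bm a\bm b^\dagger+e^{i\theta}\bm b\bm a^\dagger\big).
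\end{equation}
Since $|\phi_\pm\rangle$ are linearly independent, the conditions $\langle\phi_k|X_\theta|\phi_j\rangle=(H_\theta)_{jk}$ define a Hermitian pointer observable $X_\theta$. Measure it, and let $g$ be the diagonal matrix of its eigenvalues $g_m$. Then $\Phi g\Phi^\dagger=H_\theta$, and Eq.~(\ref{eq:kraus}) gives, for every $\rho'$,
\begin{equation}\label{eq:calib}
\sum_m g_mK_m\rho'K_m^\dagger=\tfrac12e^{-i\theta}(A-w)\rho'+\mathrm{H.c.}
\end{equation}
Assign the weight $g_m$ to a successful run with outcome $m$, and the weight zero to all other runs. In any ensemble with parameters $p'$ and $w'$, the mean weight is exactly $p'(w'_\theta-w_\theta)$. Hence
\begin{equation}\label{eq:est}
\hat w_\theta=w_\theta+\bar g/p
\end{equation}
is locally unbiased, where $\bar g$ is the average weight over $N$ runs.

To find its variance, note that $\Phi$ is invertible, so $\Phi g^2\Phi^\dagger=H_\theta\Gamma^{-1}H_\theta$. The second moment of the weight follows by contracting this matrix with $\Tr E\Pi_j\rho\Pi_k$. By Eq.~(\ref{eq:xy}), the contraction sends $\bm b\bm b^\dagger$ to $p$, $\bm a\bm a^\dagger$ to $pv$, and $\bm a\bm b^\dagger$ to zero. The result is $p^2(V_1+V_2)/4$, so that
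\begin{equation}\label{eq:achieved}
N\Var\hat w_\theta=V(\gamma).
\end{equation}
To estimate the complex number $w$, choose $\theta=0$ or $\pi/2$ with equal probability in each run and use the weight $2e^{i\theta}g_m$. This gives $N\,\mathbb E|\hat w-w|^2=4V(\gamma)$.

\subsection{\label{sec:circuit}Quantum computational realization}

For a Pauli observable, the circuit of Ref.~\cite{ruelas} needs only the rotation by $\chi$ and a different final gate on the pointer, namely the one that diagonalizes $X_\theta$. At $\chi=0$, for example,
\begin{equation}
X_\theta=\frac{\cos\theta\,\sigma_y+\sin\theta\,\sigma_z}{\sin2\epsilon}-\frac{w_\theta\,(1+\sigma_x)}{2\cos^2\epsilon}.
\end{equation}
Reference~\cite{ruelas} measures the three Pauli operators in separate circuits, whereas here they are combined into one tilted axis.

The settings depend on the unknown ensemble. The usual two-stage method \cite{gill} removes this dependence at no asymptotic cost. Spend $N^{2/3}$ runs on Pauli readouts at $\epsilon=\pi/4$. They yield estimates $\tilde p,\tilde w,\tilde u$ with errors of order $N^{-1/3}$ in probability. Use these estimates for the settings of the remaining runs and in Eq.~(\ref{eq:est}). Conditionally on the first stage, the bias is
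\begin{equation*}
(p/\tilde p-1)(w_\theta-\tilde w_\theta)=O(N^{-2/3}),
\end{equation*}
and $N$ times the variance tends to $V(\gamma)$ by continuity. The weights are bounded with probability tending to one, so $\sqrt N(\hat w_\theta-w_\theta)$ is asymptotically normal with mean zero and variance $V(\gamma)$. The same holds with $\gamma=\gamma_*$ estimated from the first stage, provided $|\gamma_*|<1$.

\section{\label{sec:results}Results}

\subsection{\label{sec:prec}Precision}

Our first result is that Eq.~(\ref{eq:achieved}) cannot be improved. \textit{Suppose that $N$ runs use the same instrument, with coherence factor $\gamma$, and that only the number of failed runs is retained. Then all locally unbiased estimators obey}
\begin{equation}\label{eq:thm1}
N\Var\hat w_\theta\ge V(\gamma),\qquad N\,\mathbb E|\hat w-w|^2\ge4V(\gamma).
\end{equation}

The proof perturbs the amplitudes to $\cA_t=\cA+t\cB$, with $\cB$ linear in $K$. We first check that such a perturbation is physical for small $t$. Let $\rho_S=\Tr_Q\rho$ and $\sigma=(1-\tau)\rho_S+\tau\,1/\dim S$. Take $\tau=0$ if $\rho_S$ has full rank, and $0<\tau<1-\eta$ otherwise. Purify $\sigma$ to $|\Psi\rangle$ on $SQ'$, with $\dim Q'=\dim S$. The map $K\mapsto K|\Psi\rangle$ is a bijection, so there are operators $M$ and $B$ with
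\begin{equation}\label{eq:MB}
\cA(K)=MK|\Psi\rangle,\qquad \cB(K)=BK|\Psi\rangle .
\end{equation}
From $\|\cA(K)\|^2\le\eta\Tr K\rho_SK^\dagger$ we get $M^\dagger M\le\eta/(1-\tau)<1$. With $M_t=M+tB$, the preselection $|\Psi\rangle$ and the effect $M_t^\dagger M_t$ thus form an ensemble with the statistics of $\cA_t$.

Now choose, for complex $\lambda_1$ and $\lambda_2$,
\begin{equation}\label{eq:B}
\cB(K)=\lambda_1c_1(K)\,x+\lambda_2c_2(K)\,y,
\end{equation}
where $c_1(K)=\bm a^\dagger\Gamma^{-1}\bm k(K)$ and $c_2(K)=\bm b^\dagger\Gamma^{-1}\bm k(K)$. The perturbed weak value satisfies $w_t-w=\langle\cA_t(1)|\cA_t(A-w)\rangle/\|\cA_t(1)\|^2$. Its derivative at $t=0$ is therefore
\begin{align}
\dot w&=\big[\langle x|\cB(A-w)\rangle+\langle\cB(1)|y\rangle\big]/p\nonumber\\
&=p\,(\lambda_1V_1+\bar\lambda_2V_2).\label{eq:wdot}
\end{align}
Equations~(\ref{eq:xy}) and (\ref{eq:gram}) also give
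\begin{equation}\label{eq:cost}
\sum_m\|\cB(K_m)\|^2\le p^2\big(|\lambda_1|^2V_1+|\lambda_2|^2V_2\big).
\end{equation}

Set $\lambda_1=\bar\lambda_2=e^{i\theta}$, so that $\dot w=4pVe^{i\theta}$. Then $\dot p_m=2\Re(e^{i\theta}\zeta_m)$, with
\begin{equation*}
\zeta_m=c_1(K_m)\langle\cA(K_m)|x\rangle+\overline{c_2(K_m)}\,\langle y|\cA(K_m)\rangle .
\end{equation*}
Because $x$ and $y$ are orthogonal, the Cauchy--Schwarz and Bessel inequalities yield $|\zeta_m|^2\le p_m\|\cB(K_m)\|^2$. In particular, outcomes with $p_m=0$ have $\dot p_m=0$ and can be omitted. The Fisher informations $F_\theta=\sum_m\dot p_m^2/p_m$ of the successful outcomes then obey
\begin{equation}\label{eq:fisher}
F_\theta+F_{\theta+\pi/2}\le4\sum_m\|\cB(K_m)\|^2\le16p^2V .
\end{equation}

It remains to account for the number of failures. Adding $\kappa\cA$ to $\cB$, with $\kappa$ real, leaves $\dot w$ unchanged and replaces $\dot p_m$ by $\dot p_m+2\kappa p_m$. Choose $\kappa$ so that these derivatives sum to zero. The failure probability is then stationary, and the total Fisher information per run is
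\begin{equation*}
F_\theta-\Big(\sum_m\dot p_m\Big)^2\Big/\sum_mp_m\le F_\theta .
\end{equation*}
The Cram\'er--Rao inequality gives $N\Var\hat w_\theta\ge(4pV)^2/F_\theta$. With Eq.~(\ref{eq:fisher}), this is the first bound in Eq.~(\ref{eq:thm1}). The second follows by adding the inequalities for $\theta=0$ and $\pi/2$ and using $1/F_0+1/F_{\pi/2}\ge4/(F_0+F_{\pi/2})$. The last step follows the argument of Gill and Massar for qubit states \cite{gill}.

The remainder $Q$ is not needed for the usual von Neumann measurements. Suppose that the $K_m$ are functions of $A$, that $\rho$ is a state of $S$, and that $E=\eta|f_S\rangle\langle f_S|$, with $|f_S\rangle$ overlapping both extreme eigenspaces. Let $P_\pm$ project onto those eigenspaces. On functions of $A$, Eq.~(\ref{eq:B}) has the form $\cB(K)=\sqrt\eta\sum_{j=\pm}k_j(K)|f_S\rangle\langle\beta_j|$ for some vectors $\beta_\pm$. It is produced by the change
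\begin{equation*}
\sqrt\rho\to\sqrt\rho+t\sum_{j=\pm}\frac{P_j|f_S\rangle\langle\beta_j|}{\langle f_S|P_j|f_S\rangle},
\end{equation*}
with the normalization absorbed into $\eta$. If $\rho$ is pure, it remains pure. Hence Eq.~(\ref{eq:thm1}) holds for these measurements even when $|f_S\rangle$ is known and only $\rho$ and $\eta$ are not.

\subsection{\label{sec:opt}Optimal strength}

Inverting $\Gamma$ in Eq.~(\ref{eq:V12}) gives
\begin{equation}\label{eq:Vexplicit}
V(\gamma)=\frac{1+u+\Re(\gamma z)}{2p\,(1-|\gamma|^2)},\qquad z=1-u+2iI .
\end{equation}
The number $\omega$ of Eq.~(\ref{eq:star}) satisfies $|\omega|^2=u$ and $z=(1+\omega)(1-\bar\omega)$. Twice the numerator is therefore
\begin{equation*}
|1+\omega|^2(1-|\gamma|^2)+|(1+\omega)\gamma+1-\omega|^2,
\end{equation*}
which proves Eq.~(\ref{eq:main}). The least variance at any strength is $V_*$. This bound also covers $|\gamma|=1$. Indeed, $\Gamma(\gamma)\le(1+\tau)\Gamma(\gamma/(1+\tau))$ for $\tau>0$, so the preceding proof gives the bound $V_*/(1+\tau)$, and we may let $\tau\to0$.

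The optimal settings in Eq.~(\ref{eq:U}) are $\chi=\arg\gamma_*$ and
\begin{equation}\label{eq:epsstar}
\sin^22\epsilon_*=\frac{4r}{(1+r)^2+I^2},\qquad r=\sqrt{R^2+v}.
\end{equation}
At this $\chi$, the derivative of $V$ with respect to $|\gamma|$ has the sign of $|\gamma|-|\gamma_*|$. Precision thus improves with the strength up to $\epsilon_*$ and deteriorates from there to $\pi/4$. If $r=0$, the value $V_*$ is approached as $\epsilon\to0$.

The strongest measurement is optimal if and only if $\omega=1$, that is, $z=0$. For pure states this means $w=\pm1$. For $A^2=1$ we have $z=4\Tr(E\Pi_+\rho\Pi_-)/p$, so it means that the two eigenvalues of $A$ do not interfere. It never happens for an anomalous weak value, that is, one with $|R|>1$ or $I\ne0$. The price of maximal strength is nevertheless bounded, since
\begin{equation}\label{eq:two}
V(0)=\big(1+|\gamma_*|^2\big)V_*\le2V_* .
\end{equation}

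\subsection{\label{sec:general}Feedback, entanglement, and failed runs}

We now allow the experimenter to receive all $N$ systems at once, act on them jointly with a quantum memory, and return them for postselection in the order $1,\dots,N$. Each result is announced before the next system is returned, and all data are kept. This includes entangled pointers, feedback, and fixed allocations of runs to settings.

Between its preparation and its return, system $n$ undergoes some channel, with Kraus operators $K_{nm}$. Let $\gamma$ be the average of the $N$ coherence factors at the true ensemble. \textit{If $\rho_S$ has full rank, all locally unbiased estimators obey}
\begin{subequations}\label{eq:thm2}
\begin{align}
N\Var\hat w_\theta&\ge(1-\eta)\,V(\gamma)\ge(1-\eta)\,V_*,\label{eq:2a}\\
N\,\mathbb E|\hat w-w|^2&\ge(1-\eta)\max\{V_1,V_2\}.\label{eq:2b}
\end{align}
\textit{If each run has its own pointer, read out before the next run, then also}
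\begin{equation}\label{eq:2c}
N\,\mathbb E|\hat w-w|^2\ge4(1-\eta)\,V(\gamma).
\end{equation}
\end{subequations}

We use the purification method developed for noisy metrology \cite{fujiwara,escher,maccone}. In Eq.~(\ref{eq:MB}) we now have $\tau=0$, so the ensemble $(\Psi,M^\dagger M)$ reproduces the failed runs as well as the successful ones. Represent the postselection by an isometry $J_t=M_t\oplus L_t$, whose two summands are success and failure. Here $L_t=e^{itY}(1-M_t^\dagger M_t)^{1/2}$, with any Hermitian $Y$.

The operator $L=L_0$ is invertible, and $\dot L=-L^{-1}M^\dagger B$ solves the linearized isometry condition $\dot L^\dagger L+L\dot L=-B^\dagger M-M^\dagger B$. Any two solutions differ by $iYL$ with $Y$ Hermitian, so a choice of $Y$ realizes this one. It gives
\begin{equation}\label{eq:J}
J^\dagger\dot J=0,\qquad
\dot J^\dagger\dot J=B^\dagger(1-MM^\dagger)^{-1}B\le\frac{B^\dagger B}{1-\eta}.
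\end{equation}

Purify all operations of the experimenter, and let $|\Xi_t\rangle$ be the final state. Its derivative is a sum of $N$ terms, the $n$th of which has $\dot J$ in run $n$. The terms are mutually orthogonal: in the product of two of them, the isometries after the later run cancel and leave $J^\dagger\dot J=0$. Just before its postselection, pair $n$ is in the state $\sum_mK_{nm}|\Psi\rangle\langle\Psi|K_{nm}^\dagger$. Equations~(\ref{eq:J}) and (\ref{eq:cost}), the latter applied to the average channel, therefore give
\begin{equation}\label{eq:Xi}
\|\dot\Xi\|^2\le\frac{Np^2}{1-\eta}\big(|\lambda_1|^2V_1+|\lambda_2|^2V_2\big).
\end{equation}

Dilate the final measurement to a projective one. The error $\hat w-w$ is then a normal operator $Z$, with $\|Z\Xi\|^2=\|Z^\dagger\Xi\|^2=\mathbb E|\hat w-w|^2$. Local unbiasedness reads
\begin{equation}\label{eq:lu}
\dot w=\langle\Xi|Z|\dot\Xi\rangle+\langle\dot\Xi|Z|\Xi\rangle .
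\end{equation}
For one quadrature, $Z$ is Hermitian and $\dot w_\theta^2\le4\|\dot\Xi\|^2\Var\hat w_\theta$. The choice $\lambda_1=\bar\lambda_2=e^{i\theta}$ proves Eq.~(\ref{eq:2a}), with $|\gamma|=1$ handled as before.

For the complex estimator, first take $\lambda_2=0$. Since $\dot J$ is linear in $B$, we have $\dot\Xi=\lambda_1\Xi'$ with $\Xi'$ independent of $\lambda_1$. Equations~(\ref{eq:wdot}) and (\ref{eq:lu}) at $\lambda_1=1$ and $\lambda_1=i$ imply $\langle\Xi|Z|\Xi'\rangle=pV_1$. The Cauchy--Schwarz inequality and Eq.~(\ref{eq:Xi}) give the bound $(1-\eta)V_1$. Taking $\lambda_1=0$ gives $\langle\Xi'|Z|\Xi\rangle=pV_2$ in the same way, and Eq.~(\ref{eq:2b}) follows.

For Eq.~(\ref{eq:2c}), condition on the earlier data. Outcome $m$ followed by failure has probability $\Tr K_m\rho_SK_m^\dagger-p_m\ge p_m(1-\eta)/\eta$ and derivative $-\dot p_m$. Failures thus add at most $\eta/(1-\eta)$ times the middle expression in Eq.~(\ref{eq:fisher}). That expression does not depend on the Kraus decomposition, so the readout may depend on the postselection result. By the chain rule, the two Fisher informations of the whole record sum to at most $16Np^2V/(1-\eta)$, and we conclude as in Sec.~\ref{sec:prec}.

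Apart from the factor $1-\eta$, Sec.~\ref{sec:pointer} attains Eqs.~(\ref{eq:2a}) and (\ref{eq:2c}). It also attains Eq.~(\ref{eq:2b}) if $v=0$. If $v>0$, the postselected pointers are full-rank qubit states. For such states, collective measurements asymptotically attain the Holevo bound \cite{hayashi}. For $X=X_0+iX_{\pi/2}$, this bound is at most $\max\{\langle XX^\dagger\rangle,\langle X^\dagger X\rangle\}/p^2$ per run, where failed runs count as zero. Since $H_0+iH_{\pi/2}=\bm a\bm b^\dagger$, the contraction used for Eq.~(\ref{eq:achieved}) turns this into $\max\{V_1,V_2\}$. All three bounds are therefore tight as $\eta\to0$.

\subsection{\label{sec:acc}Accuracy}

Imperfect gates and detectors shift the probabilities $p_m$. We assume only that the shifts obey $\sum_m|\delta p_m|\le\delta$, and ask for the worst bias to first order in $\delta$.

Consider any differentiable formula $\mathcal W(p_1,p_2,\dots)$ that returns $w_\theta$ exactly in the absence of errors, and put $g_m=p\,\partial\mathcal W/\partial p_m$. The worst bias is $\delta G/p$, with $G=\sup_m|g_m|$. Mix the true ensemble with a small fraction of any other one and differentiate. This gives
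\begin{equation*}
\sum_mg_m(p'_m-p_m)=\Re\big[e^{-i\theta}\Tr E'(A-w)\rho'\big].
\end{equation*}
The case $E'=0$ shows that $\sum_mg_mp_m=0$. As $E'$ and $\rho'$ are arbitrary, the $g_m$ must satisfy Eq.~(\ref{eq:calib}). Related norms of such decompositions measure the sampling cost of nonphysical maps \cite{buscemi,regula}.

Extend Eq.~(\ref{eq:calib}) linearly to $|j\rangle\langle k|$, with $j,k=\pm$, and take its $(j,k)$ element. We obtain $\sum_mg_m\bm k_m\bm k_m^\dagger=H_\theta$, and Eq.~(\ref{eq:gram}) implies
\begin{equation}\label{eq:sandwich}
-G\,\Gamma\le H_\theta\le G\,\Gamma .
\end{equation}
Thus $G$ is at least the spectral radius of $\Gamma^{-1}H_\theta$. This matrix has determinant $-1/(1-|\gamma|^2)$ and trace $2\mu/(1-|\gamma|^2)$, where
\begin{equation*}
\mu=\sin\theta\,\Im\gamma-w_\theta(1-\Re\gamma).
\end{equation*}
Consequently, \textit{every instrument with coherence factor $\gamma$ has}
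\begin{equation}\label{eq:thm3}
G\ge G_\theta(\gamma)=\frac{|\mu|+\sqrt{\mu^2+1-|\gamma|^2}}{1-|\gamma|^2}.
\end{equation}

The weights of Sec.~\ref{sec:pointer} are the eigenvalues of $\Gamma^{-1}H_\theta$, because $\Gamma^{-1}H_\theta=(\Phi^\dagger)^{-1}g\,\Phi^\dagger$. They give equality. Equation~(\ref{eq:est}) becomes an exact formula once $p$ is measured on a small fraction of the runs, and those runs have zero gradient because the mean weight vanishes. So at every strength, one and the same readout is optimal for precision and for accuracy.

The best strength for accuracy also follows from Eq.~(\ref{eq:sandwich}). For $R$, the diagonal entries of $H_0$ are $\pm1-R$, whence $G\ge1+|R|$. For $I$, the matrix $H_{\pi/2}$ has diagonal entries $-I$ and upper off-diagonal entry $-(I+i)$. Positivity requires $|G\gamma\pm(I+i)|\le G\pm I$, and the triangle inequality gives $G\ge\sqrt{1+I^2}$. Substitution in Eq.~(\ref{eq:thm3}) shows that both values are reached:
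\begin{subequations}\label{eq:Gmin}
\begin{align}
\min_\gamma G_0&=1+|R| &&\text{at }\ \gamma=\frac{|R|}{1+|R|},\\
\min_\gamma G_{\pi/2}&=\sqrt{1+I^2} &&\text{at }\ \gamma=\frac{I(I+i)}{1+I^2}.
\end{align}
\end{subequations}
At maximal strength, $G_\theta(0)=|w_\theta|+\sqrt{1+w_\theta^2}$. For both $R$ and $I$, this is optimal only if the measured part vanishes, and it is always less than twice the optimum.

\subsection{\label{sec:compare}Comparison with other schemes}

Reference~\cite{ruelas} uses a pure qubit state, $\chi=0$, and $N/3$ runs for each of the three Pauli readouts. Its estimator is $\hat w=(d_y+id_z)\cot\epsilon/(2i_0)$, where $d_y$ and $d_z$ are differences of relative frequencies and $i_0$ has mean $p\cos^2\epsilon$. The means of $d_y$ and $d_z$ are $pR\sin2\epsilon$ and $pI\sin2\epsilon$, and each has a single-run second moment $p(\cos^2\epsilon+|w|^2\sin^2\epsilon)$. For ideal hardware, propagation of the multinomial errors gives the asymptotic value
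\begin{equation}\label{eq:source}
N\,\mathbb E|\hat w-w|^2\simeq\frac{3}{2p}\left(\frac1{\sin^2\epsilon}+\frac{3|w|^2}{\cos^2\epsilon}\right)-6|w|^2 .
\end{equation}
That experiment has $|w|=\tan(\pi/8)$ and $p=\cos^2(\pi/8)$. Equation~(\ref{eq:source}) is then smallest at $\epsilon\approx0.28\pi$, where it equals $4.15$. Our limit is $4V_*=(1+|w|^2+2|R|)/p$, which ranges from $1.37$ to $2.34$ as the phase of $w$ varies. The optimal measurement thus needs $1.8$ to $3.0$ times fewer runs than the three-circuit scheme at its best strength.

Finally, consider tomography of a qubit with Bloch vector $\bm s$. As in Ref.~\cite{ruelas}, let $A$ be a Pauli operator with $\langle f_S|A|f_S\rangle=0$, and take $\eta\to1$. Then $1+u=1/p$. The least variance of $w_\theta$ obtainable from copies of $\rho$ is the variance of the observable that linearizes it \cite{tsang},
\begin{equation*}
\frac{1}{2p}\,e^{-i\theta}|f_S\rangle\langle f_S|(A-w)+\mathrm{H.c.}
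\end{equation*}
This variance is $V_{\rm tom}=(1+u)/(4p)=1/(4p^2)$. On the other hand, $V_*=(1+2pr)/(4p^2)$, and $4p^2r^2=4p(1-p)-4p^2I^2=\langle A\rangle^2+1-|\bm s|^2$. Hence
\begin{equation}\label{eq:tom}
\frac{V_*}{V_{\rm tom}}=1+\sqrt{\langle A\rangle^2+1-|\bm s|^2},\qquad \frac{V(0)}{V_{\rm tom}}=2 .
\end{equation}
The best postselected measurement needs between one and two times as many runs as the best tomographic one. For pure states the factor is $1+|\langle A\rangle|$. At maximal strength it is two for every state.

\section{\label{sec:concl}Summary and conclusions}

We have found the least variance, Eq.~(\ref{eq:main}), and the least worst-case bias, Eq.~(\ref{eq:thm3}), of a weak value measurement at each strength. They depend on $A$ only through its extreme eigenvalues and the quantities $w$ and $u$. A pointer qubit attains both, with one further qubit if $A$ has more than two eigenvalues.

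These limits reconcile the earlier experiments. The preference of Denkmayr \textit{et al.} for strong coupling is justified up to a factor of two, in precision and in accuracy, against every competing instrument. The deterioration that Ruelas Paredes \textit{et al.} observed near $\epsilon=\pi/2$ and $\pi$ occurs where $|\gamma|$ returns to 1, so that the measurement is weak again. Their conclusion holds in a stronger form: even within $0<\epsilon\le\pi/4$, and with the best possible readout, maximal strength is suboptimal except when $\omega=1$. Equations~(\ref{eq:epsstar}) and (\ref{eq:Gmin}) supply the optimal strengths that they anticipated, and Eq.~(\ref{eq:tom}) answers their question about tomography as far as precision is concerned.

Our analysis is theoretical. The precision bounds concern locally unbiased estimators, and the accuracy bounds hold to first order for errors of unknown form. When failed runs are discarded, the limits are exact for every $\eta<1$. When they are used, Eqs.~(\ref{eq:thm2}) leave a gap of a factor $1-\eta$, and we have not determined how much can be gained with nearly perfect detection. A test of Eq.~(\ref{eq:main}) would require changing only single-qubit gates in the circuit of Ref.~\cite{ruelas}.

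\end{document}
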